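\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4}

\newcommand{\del}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Quantized Dirac particle in strong gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-size limit of the quantized Dirac field is studied in a background
of arbitrary curvature and torsion, with closed spatial sections. For every
mass and every Hadamard state of large energy $E$, the expected stress-energy
tensor is proved to be that of a spinless gas moving on geodesics, up to a
relative error $O(E^{-1/4})$. It follows, with no energy condition and no wave
packet ansatz, that a Dirac point particle has no spin and follows a geodesic.
A body of size $\ell$ around a timelike geodesic has spin at most
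$C(1+E\ell^2)^{3/4}$, and is a single pole up to a relative error
$O(\ell^2+1/E)$. Explicit wave packets show that the exponent $3/4$ is optimal.
\end{abstract}

\maketitle

\textbf{Introduction.} The motion of a small body in a gravitational field is
commonly inferred from the conservation laws for its stress-energy and spin
\cite{Mathisson, Papapetrou}. These tensors are expanded in multipoles about a
world line, and the series is cut after one or two terms. The conservation laws
alone do not say which states of a given matter field justify the truncation,
or how large its error is.

Earlier results fall into three groups. The first uses multipoles. At the
pole-dipole level, curvature acts on the total angular momentum and torsion on
the spin \cite{Yasskin, Nomura}. Vasili\'c and Vojinovi\'c \cite{VV1, VV2} found
that the single-pole equations of Dirac matter have no spin-curvature force.
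From a Gaussian packet in flat space, they argued that the spin itself
disappears with the size, so that Dirac point particles are spinless in a weak
field. The second group consists of rigorous geodesic theorems
\cite{GJ, EG, GW}. These allow strong fields and general bodies, but rest on an
energy condition \cite{Weatherall}. The Dirac field violates such conditions both
before and after quantization \cite{EGJ}. The third group is semiclassical. A
single Dirac particle follows a classical trajectory, with spin corrections of
order $\hbar$ \cite{Audretsch, Oancea}, and the leading order is under rigorous
control in external electromagnetic fields \cite{Spohn, Bolte}. For quantized
scalar fields, kinetic equations \cite{Friedrich} and the geodesic motion of
localized states \cite{Burman} have also been studied.

Our aim is a geodesic theorem for the Dirac field that holds in strong curvature
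and torsion and in all Hadamard states. We know of no such theorem in the
literature. A general state contains any number of particles and antiparticles,
in any superposition, so single-particle errors can add up without bound. We
shall control their sum by the Pauli principle.

We obtain three results. First, the currents of any state of energy $E$ are
those of a spinless geodesic gas, with an error of order $(1+|E|)^{3/4}$.
Second, if the size of a body and its Compton wavelength $1/E$ both tend to zero,
it becomes a spinless point particle on a geodesic of the Levi-Civita
connection. This proves the conclusion of Ref.~\cite{VV1}, for the quantized
field, without the weak field assumption or the special packet. Third, a body of
size $\ell$ around a timelike geodesic obeys a spin bound with an optimal
exponent, and its single-pole description is accurate to second order in $\ell$.

We work on a slab $[0,T]\times\Sigma$, where $\Sigma$ is a closed oriented
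three-manifold, with the metric $-a^2dt^2+q_{ij}dx^idx^j$. The fields $a$ and
$q_{ij}$ and the torsion are smooth and otherwise arbitrary. Any compact region
of a globally hyperbolic spacetime fits into such a slab. The field equation is
\cite{Hehl}
\begin{equation} \label{dirac}
\left(i\gamma^{\mu}\nabla_{\mu}+\gamma^{\mu}\gamma_5K_{\mu}-m\right)\psi=0\,,
\qquad m\ge0\,,
\end{equation}
where $\{\gamma^{\mu},\gamma^{\nu}\}=-2g^{\mu\nu}$, $\nabla$ is the Riemannian
derivative, and $K_{\mu}$ is a constant multiple of the axial contorsion. The
currents are
\begin{equation} \label{currents}
\tau^{\mu}{}_{\nu}={\rm Im}\,\bar\psi\gamma^{\mu}D_{\nu}\psi\,,\qquad
s^{\mu}=\tfrac12\bar\psi\gamma^{\mu}\gamma_5\psi\,.
\end{equation}
Here, $D$ is the derivative with torsion, and $s^{\mu}$ is dual to the spin
tensor. For smooth test fields that vanish near $t=0$ and $t=T$, we write
$\tau(f)=\int f_{\mu\nu}\tau^{\mu\nu}\sqrt{-g}\,d^4x$, and similarly $s(v)$.

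Fix a smooth $\chi(t)\ge0$ of unit integral, positive exactly on an open interval
$J$ whose closure lies in $(0,T)$. Given a curve $x=z(t)$, let $r^2(t,x)\ge0$ be a
smooth function that vanishes exactly on it. With $n_{\mu}$ the unit normal to
the slices, the time-averaged energy and its second moment are
\begin{equation} \label{EI}
E=\tau(\chi\,nn)\,,\qquad I=\tau(\chi r^2\,nn)\,.
\end{equation}
When $E>0$, the size is defined by $\ell^2=|I|/E$. We set $\hbar=1$ and measure
lengths in a fixed unit. The positive constants $C$, $c$, and those implied by
$O(\cdot)$, may depend on the background, on the curve, and on finitely many
derivatives of the test fields. \emph{They never depend on the mass or on the
state.}

\textbf{Vacuum state.} The spinor bundle over $\Sigma$ is trivial. Absorbing
$(\det q)^{1/4}$ in $\psi$, we write (\ref{dirac}) as $i\del_t\psi=H(t)\psi$, where
$$
H=a\left(-i\alpha^Ae_A^j\del_j+m\beta\right)+V
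$$
is self-adjoint on $L^2(\Sigma,\mathbb C^4)$. Here, $e_A$ is an orthonormal triad.
The smooth matrix $V$ contains the spin connection and the torsion, and does not
depend on $m$.

We use the pseudodifferential calculus with $m$ as a parameter \cite{Shubin}. Let
$\Lambda=(1+m^2+|k|^2)^{1/2}$, and use the same letter for the operator
$(1+m^2-\Delta)^{1/2}$, with $\Delta$ a fixed Laplacian. An operator $B$ has order
$d$ if its symbol and all its $x$- and $t$-derivatives are $O(\Lambda^d)$, each
$k$-derivative gaining a factor $\Lambda^{-1}$. Its principal symbol is denoted by
$\hat B$. By $\Op b$ we mean an operator with principal symbol $b$, which acts
trivially on spinor indices if $b$ is scalar.

The usual rules for products, adjoints and asymptotic sums hold uniformly in $m$,
and operators of order zero are uniformly bounded. Since $\Tr\Lambda^{-4}\le C$,
those of order $-4$ have uniformly bounded trace norm. We call $B$ negligible if
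it has every order, that is, if $\Lambda^jB\Lambda^j$ is uniformly bounded for
every $j$. Smooth functions homogeneous in $(k,m)\ne0$ become symbols when cut off
in the region $|k|+m\le1$. This cutoff is always understood, and changing it has
a negligible effect.

The symbol $\hat H$ has the eigenvalues $\pm\omega$, where
$$
\omega=a\left(m^2+q^{ij}k_ik_j\right)^{1/2},
$$
and we denote its spectral projectors by $\pi_{\pm}$. Let $U(t)$ be the
propagator, with $U(0)=1$. Because $[H,\Lambda^j]$ has order $j$, Gronwall's
inequality bounds $\Lambda^jU\Lambda^{-j}$ and $\Lambda^jU^*\Lambda^{-j}$ uniformly.
The derivation
$$
\cD B\equiv\del_tB+i[H,B]
$$
raises the order by at most one, and satisfies $\del_t(U^*BU)=U^*(\cD B)U$.

We need orthogonal projectors $P_{\pm}$, with $P_++P_-=1$, such that
\begin{equation} \label{proj}
P_{\pm}(t)\equiv UP_{\pm}U^*\ \text{has order }0\,,\qquad \hat P_{\pm}(t)=\pi_{\pm}\,.
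\end{equation}
The construction is the known one \cite{Cordes, PST, GS}. We repeat it to exhibit
its uniformity in $m$.

Start from a self-adjoint $\Pi(t)$ with principal symbol $\pi_+$, and call
$Z=\Pi^2-\Pi$ its defect. The replacement $\Pi\to3\Pi^2-2\Pi^3$ changes $\Pi$ by
$(1-2\Pi)Z$, and turns the defect into $Z^2(4Z-3)$. By iteration and asymptotic
summation, a defect of negative order can therefore be made negligible by a change
of $\Pi$ of that same order.

Now let the defect be negligible, and let $R=\cD\Pi$ have order $-j$. This holds
initially with $j=0$, because $[\hat H,\pi_+]=0$. Up to negligible terms,
$R=R\Pi+\Pi R$, so $\hat R$ is off-diagonal with respect to $\pi_{\pm}$. Put
$$
S=\Pi\,\Op(i\hat R/2\omega)\,(1-\Pi)+{\rm h.c.}
$$
Then $S$ has order $-j-1$ and $i[\hat H,\hat S]=-\hat R$, so $\cD(\Pi+S)$ has order
$-j-1$. The new defect is $S^2$ up to negligible terms. Removing it changes
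$\cD(\Pi+S)$ only at order $-2j-1\le-j-1$. Induction and asymptotic summation give
a $\Pi$ for which both $Z$ and $\cD\Pi$ are negligible.

Let $P_+$ be the spectral projector of $\Pi(0)$ for $[1/2,\infty)$. By the spectral
theorem, $P_+-\Pi(0)$ is $Z(0)$ times an operator of norm at most $2$. Hence
$\Lambda^j[P_+-\Pi(0)]$ is uniformly bounded for all $j$. As $P_+-\Pi(0)$ is
self-adjoint, interpolation shows that it is negligible. Integrating
$\del_t(U^*\Pi U)$, we find that $P_+(t)-\Pi(t)$ is negligible too, which proves
(\ref{proj}).

The vacuum is the state in which the range of $P_-$ is filled. Its choice is
immaterial. Indeed, the difference $B$ of two solutions $P_+(t)$ and $P_+'(t)$ of
(\ref{proj}) obeys $B=P_+B+BP_+'$ and $\cD B=0$. Its leading symbol is thus
off-diagonal and commutes with $\hat H$, so it vanishes. Repeating the argument
shows that $B$ is negligible.

\textbf{Matter currents.} A state of the quantized field $\Psi$ enters the
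currents through its one-body density matrix $\Gamma$, defined on initial data by
$(\phi',\Gamma\phi)=\langle\Psi^{\dagger}(\phi)\Psi(\phi')\rangle$. The
anticommutation relations imply $0\le\Gamma\le1$. We admit every state for which
$Q\equiv\Gamma-P_-$ has a smooth kernel, which is the Hadamard condition. The state
need not be pure or quasi-free, or have a definite charge. The operators
$$
Q_+=P_+\Gamma P_+\,,\qquad Q_-=P_-(1-\Gamma)P_-
$$
satisfy $0\le Q_{\pm}\le1$, and $N\equiv\Tr(Q_++Q_-)$ is the mean number of particles
and antiparticles. We have $\|Q\|\le1$ and
\begin{equation} \label{split}
Q=Q_+-Q_-+P_+QP_-+P_-QP_+\,.
\end{equation}

Once $\del_t\psi$ is eliminated, each smeared classical current takes the form
$\int(\psi,A(t)\psi)\,dt$, with a symmetric differential operator $A$. Its quantum
expectation value, with the vacuum value subtracted, is
$$
\Tr(\cA Q)\,,\qquad \cA\equiv\int_0^TU^*AU\,dt\,.
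$$
From now on, $\tau(f)$, $s(v)$, $E$ and $I$ refer to these numbers. A different
choice of vacuum changes them by $O(1)$.

The last two terms of (\ref{split}) describe interference with pairs, and
contribute only $O(1)$. To see this, let $A$ have order $d$, and put
$$
B=P_+(t)\,\Op(\hat A/2i\omega)\,P_-(t)\,.
$$
Then $P_+(t)AP_-(t)-\cD B$ has order $d-1$. Since $B$ vanishes near the ends of the
slab, $\cD B$ drops out of the time integral. We can thus lower the order of $A$
by one without changing $P_+\cA P_-$. After finitely many steps the order is $-4$,
and the trace norm of $P_+\cA P_-$ is seen to be uniformly bounded.

For the spin, $A$ has order zero. The first two terms of (\ref{split}) then give at
most $CN$, so that
\begin{equation} \label{spinN}
|s(v)|\le C(N+1)\,.
\end{equation}

For the stress-energy tensor, $A$ has order one. Its principal symbol is the
Hermitian part of $f_{\mu}{}^{\nu}X^{\mu}Y_{\nu}$, with $X^{\mu}=(1,\del\hat H/\del k_i)$
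and $Y_{\nu}=(-\hat H,k_i)$. The torsion does not appear in it. For any first
derivative in $x$ or $k$, we have
$\pi_{\pm}(\del\hat H)\pi_{\pm}=\pm(\del\omega)\pi_{\pm}$. Therefore,
$$
\pi_+\hat A\pi_+=F\pi_+\,,\qquad \pi_-\hat A\pi_-=-\check F\pi_-\,,
$$
where $F=f_{\mu}{}^{\nu}\dot y^{\mu}p_{\nu}$, $\dot y^{\mu}=(1,\del\omega/\del k_i)$ and
$p_{\nu}=(-\omega,k_i)$. A check denotes the substitution $k\to-k$.

The Hamiltonian flow of $\omega$ is the geodesic flow of the metric, parametrized
by $t$. Along it, $|\dot\omega|\le C\omega$. Let $b(t,x,k)$ be the integral of $F$
along this flow from $t$ to $T$. It is smooth and homogeneous of degree one in
$(k,m)$, and obeys
$$
\del_tb+\{\omega,b\}=-F\,,\qquad b|_{t=T}=0\,,
$$
with $\{\omega,b\}=\del_k\omega\cdot\del_xb-\del_x\omega\cdot\del_kb$. As $b$ is scalar,
$\cD\Op b$ has order one and principal symbol $\del_tb+\{\hat H,b\}$. It follows that
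$P_+(t)[A+\cD\Op b]P_+(t)$ has order zero. So does
$P_-(t)[A-\cD\Op\check b]P_-(t)$, because $\omega$ is even in $k$. Integrating over $t$,
and writing $b_0=b|_{t=0}$, we obtain
\begin{equation} \label{trace}
\tau(f)=\Tr(Q_+\Op b_0)+\Tr(Q_-\Op\check b_0)+O(N+1)\,.
\end{equation}
The antiparticle term has the same sign as the particle term. This is where
quantization is needed.

Let ${\cal Y}$ be the compact space of future-directed causal geodesics $y$,
labeled by their position and coordinate velocity at $t=0$. Each $(x,k)$ with
$(k,m)\ne0$ determines one of them, and
\begin{equation} \label{G}
b_0=\omega\,G_f(y)\,,\qquad
G_f(y)=\int f_{\mu\nu}\frac{dy^{\mu}}{d\lambda}\frac{dy^{\nu}}{d\lambda}\,d\lambda\,.
\end{equation}
From here on, $\omega$ is evaluated at $t=0$. The affine parameter $\lambda$ is
normalized to unit initial energy. The function $G_f$ is the stress-energy tensor
of a spinless point particle, tested on $f$. It is smooth on ${\cal Y}$, and does not
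depend on $m$.

\textbf{Phase space distribution.} We now turn the traces in (\ref{trace}) into
integrals against a bounded positive function. The tool is Friedrichs'
symmetrization \cite{Kumanogo}.

Choose a finite partition of unity $\sum\theta^2=1$ on $\Sigma$. Each $\theta$ is
supported in a chart, which we regard as a part of the torus
$(\mathbb R/2\pi\mathbb Z)^3$. Let $0\le\tilde\theta\le1$ be supported in that chart, and
equal to one on the support of $\theta$. We may take
$\Op b=\sum\theta\Op_0(\tilde\theta b)\,\theta$. Here, $\Op_0b$ has the matrix elements
$b_{\xi'-\xi}(\xi)$ between the Fourier modes $\xi,\xi'\in\mathbb Z^3$, and $b_{\eta}(k)$
are the Fourier coefficients of $b$ in $x$.

Fix a smooth, real, even function $\phi$, supported in the ball of radius $1/2$,
with $\int\phi^2=1$. Let $w(k)$ be the operator that multiplies the mode $\xi$ by
$$
w_{\xi}(k)=\Lambda(\xi)^{-3/4}\,\phi\!\left(\frac{k-\xi}{\Lambda(\xi)^{1/2}}\right).
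$$
If $Q_{\pm}$ has the eigenvalues $n_j$ and orthonormal eigenvectors $\psi_j$, define
$$
W_{\pm}(x,k)=\sum_{\theta}\tilde\theta(x)\sum_jn_j\left|[w(k)\theta\psi_j](x)\right|^2.
$$
Phase space integrals are taken with the measure $d^3x\,d^3k$. Since $0\le n_j\le1$,
Bessel's inequality bounds the inner sum by $C\sum_{\xi}w_{\xi}(k)^2$. This sum has at
most $C\Lambda(k)^{3/2}$ nonzero terms, each at most $C\Lambda(k)^{-3/2}$. Hence
$0\le W_{\pm}\le C$.

Next, $\int bW_{\pm}=\sum_{\theta}\Tr[\Op_w(\tilde\theta b)\,\theta Q_{\pm}\theta]$, where
$\Op_wb$ has the matrix elements $\int b_{\xi'-\xi}\,w_{\xi'}w_{\xi}\,d^3k$. To compare it
with $\Op_0b$, write $\eta=\xi'-\xi$, $\langle\eta\rangle=1+|\eta|$ and $\Lambda=\Lambda(\xi)$.
In $L^2(d^3k)$, we have $\|w_{\xi}\|=1$ and $\|\del_{\xi}w_{\xi}\|\le C\Lambda^{-1/2}$. On the
segment from $\xi$ to $\xi'$, the weight $\Lambda$ changes by at most a factor
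$\langle\eta\rangle$. Thus, $\|w_{\xi'}-w_{\xi}\|\le C\langle\eta\rangle^{3/2}\Lambda^{-1/2}$, and
\begin{eqnarray*}
&\displaystyle\int w_{\xi'}w_{\xi}=1-\tfrac12\|w_{\xi'}-w_{\xi}\|^2
 =1+O(\langle\eta\rangle^3\Lambda^{-1})\,,&\\
&\displaystyle\int(k-\xi)\,w_{\xi'}w_{\xi}=O(\langle\eta\rangle^{3/2})\,,&\\
&\displaystyle\int|k-\xi|^2\,|w_{\xi'}w_{\xi}|\le\Lambda\,.&
\end{eqnarray*}
The second line uses $\int(k-\xi)w_{\xi}^2=0$. For $b$ of order $d$, Taylor expansion of
$b_{\eta}(k)$ about $k=\xi$ now shows that the matrix elements of $\Op_wb-\Op_0b$ are
$O(\langle\eta\rangle^{-j}\Lambda^{d-1})$ for every $j$. By Schur's test,
\begin{equation} \label{schur}
\left\|\Lambda^{(1-d)/2}\left(\Op_wb-\Op_0b\right)\Lambda^{(1-d)/2}\right\|\le C\,.
\end{equation}

We use this twice. For $d=1$, it gives $\Tr(Q_{\pm}\Op b)=\int bW_{\pm}+O(N)$. For $d=0$
and the constant symbol $1$, it gives
$$
\Big|\Tr Q_{\pm}-\int W_{\pm}\Big|\le C\sum_{\theta}\Tr(\Lambda^{-1}\theta Q_{\pm}\theta)
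\le\frac{CN}{L}+CL^3
$$
for any $L\ge1$. In the last step, we split the modes at $\Lambda=L$ and used
$\theta Q_{\pm}\theta\le1$. We fix $L$ so large that $C/L\le1/4$.

Put $W=W_++\check W_-$. The cutoff region has bounded volume, so removing the cutoff
from $b_0$ changes $\int b_0W$ by $O(1)$. With (\ref{trace}) and (\ref{G}), we arrive at
\begin{subequations} \label{gas}
\begin{eqnarray}
&\displaystyle\tau(f)=\int\omega\,G_f\,W+O(N+1)\,,& \label{gasa}\\
&\displaystyle0\le W\le C\,,\qquad N\le2\int W+C\,.& \label{gasb}
\end{eqnarray}
\end{subequations}
The same $W$ serves for all $f$. It describes a collisionless gas whose phase space
density is limited by the Pauli principle.

\textbf{World line.} The error in (\ref{gasa}) is useful only if $N$ can be bounded.
We do this by the phase space count familiar from Thomas-Fermi theory
\cite{Lieb, Daubechies}. Suppose that a test field $f$ has $G_f\ge0$, and that
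\begin{equation} \label{volume}
{\rm Vol}\,\{\omega G_f\le\mu\}\le C\mu^3\qquad\text{for all }\mu\ge1\,.
\end{equation}
Splitting $\int W$ at $\omega G_f=\mu$, and using (\ref{gas}), we find
$$
N+1\le C\mu^3+\frac2{\mu}\left[\,|\tau(f)|+C(N+1)\,\right].
$$
Take $\mu=\mu_0(1+|\tau(f)|)^{1/4}$, with the constant $\mu_0$ so large that the last
term can be absorbed on the left. The result is
\begin{equation} \label{pauli}
N+1\le C\left(1+|\tau(f)|\right)^{3/4}.
\end{equation}

Let $G_E$ and $G_I$ be the functions (\ref{G}) for the two test fields in (\ref{EI}).
They are the time integrals of $\chi$ and $\chi r^2$ along $y$, weighted by the ratio
of the energy at time $t$ to the initial energy. That ratio lies between $c$ and $C$.
Hence $c\le G_E\le C$, and (\ref{volume}) holds for $G_E$. Combining (\ref{spinN}),
(\ref{gasa}) and (\ref{pauli}), we obtain our first result. \emph{For every mass and
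every Hadamard state,}
\begin{subequations} \label{main1}
\begin{eqnarray}
\Big|\tau(f)-\int\omega\,G_f\,W\Big|&\le&C(1+|E|)^{3/4}, \label{main1a}\\
|s(v)|&\le&C(1+|E|)^{3/4}. \label{main1b}
\end{eqnarray}
\end{subequations}
In particular, $\tau(f)\ge-C(1+|E|)^{3/4}$ whenever $G_f\ge0$. This replaces the
energy condition of the classical theorems. It is a relative of the quantum energy
inequality of Ref.~\cite{FV}, which also rests on the anticommutation relations.

Now let $z(t)$ be any continuous curve, of any causal character. Consider a sequence
of states, with arbitrary masses, such that
\begin{equation} \label{limit}
E\to\infty\,,\qquad \ell\to0\,.
\end{equation}
Push the measures $\omega W/E$ forward to ${\cal Y}$. By (\ref{main1a}), the integral of
$G_E$ against them tends to one, so their total masses eventually lie between $c$
and $C$. The integral of $G_I$ equals $I/E+O(E^{-1/4})$, and tends to zero. As
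${\cal Y}$ is compact, weak limit points exist, and each is a nonzero measure carried
by the zero set of $G_I$.

This zero set consists of the causal geodesics that coincide with $z$ on $J$. We have
just shown that it is not empty, and it cannot have two elements. Denoting its only
element again by $z$, we conclude that
\begin{equation} \label{main2}
\frac{\tau(f)}E\to\frac{G_f(z)}{G_E(z)}\,,\qquad \frac{s(v)}E\to0
\end{equation}
for all test fields. This is our second result. \emph{Under (\ref{limit}), the curve
is a timelike or null geodesic of the Levi-Civita connection on $J$, and the currents
tend to those of a spinless point particle.} Neither their convergence nor their
single-pole form was assumed.

\textbf{Dirac particle.} We turn to bodies of small but finite size. Let $z$ be a
timelike geodesic, and let $r$ be comparable to the distance from $z(t)$ within each
slice. Choose coordinates $\zeta\in\mathbb R^6$ on ${\cal Y}$, centered at $z$. Let
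${\cal Y}_0$ be a small closed coordinate ball that contains only timelike geodesics.
We claim that
\begin{equation} \label{GI}
G_I\ge c\,|\zeta|^2\ \text{ in }{\cal Y}_0\,,\qquad G_I\ge c\ \text{ outside }{\cal Y}_0\,.
\end{equation}
To first order in $\zeta$, the displacement $y(t)-z(t)$ solves the linearized geodesic
equation. For $\zeta\ne0$, this solution cannot vanish throughout $J$. The Hessian of
$G_I$ at $z$ is therefore positive definite, which gives the first inequality. The
second follows by compactness, since $z$ is the only zero of $G_I$.

The key observation is that (\ref{volume}) holds for $G_I$ as well, although $G_I$
vanishes at $z$. Outside ${\cal Y}_0$, the condition $\omega G_I\le\mu$ implies
$\omega\le C\mu$, which leaves a volume of at most $C\mu^3$. The set ${\cal Y}_0$ is reached
only if $m>0$. There, $k/m$ is a smooth function of $\zeta$, so that
$d^3x\,d^3k\le Cm^3d^6\zeta$. Also, $\omega\ge cm$, so the condition implies
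$|\zeta|^2\le C\mu/m$. The volume is at most $Cm^3(\mu/m)^3=C\mu^3$, and the mass has
canceled. Equations (\ref{pauli}) and (\ref{gasa}) now give
\begin{equation} \label{NI}
N\le C(1+|I|)^{3/4},\qquad \int\omega\,G_I\,W\le C(1+|I|)\,.
\end{equation}

Put $\cM=\int_{{\cal Y}_0}\omega W$, and let $\bar z$ be the geodesic with the coordinates
$\bar\zeta=\cM^{-1}\int_{{\cal Y}_0}\zeta\,\omega W$. It belongs to ${\cal Y}_0$ by convexity. If
$\cM=0$, take $\bar z=z$. By (\ref{GI}) and (\ref{NI}), the region outside ${\cal Y}_0$
contributes $O(1+|I|)$ to (\ref{gasa}). Inside, we expand $G_f$ about $\bar\zeta$. The
linear term integrates to zero, and the remainder is controlled by
$$
\int_{{\cal Y}_0}|\zeta-\bar\zeta|^2\omega W+\cM|\bar\zeta|^2
=\int_{{\cal Y}_0}|\zeta|^2\omega W\le C(1+|I|)\,.
$$
Finally, $\cM G_f(\bar z)$ can be written in terms of the proper time $\varsigma$ and the
four-velocity $u^{\mu}$ of $\bar z$, with a constant $M$ comparable to $\cM$.

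This proves our third result. \emph{For every mass and every Hadamard state, there
are a timelike geodesic $\bar z$ and a number $M\ge0$, with
$M|\bar\zeta|^2\le C(1+|I|)$, such that for all test fields}
\begin{subequations} \label{main3}
\begin{eqnarray}
\Big|\tau(f)-M\!\int_{\bar z}f_{\mu\nu}u^{\mu}u^{\nu}d\varsigma\Big|&\le&C(1+|I|)\,,
\label{main3a}\\
|s(v)|&\le&C(1+|I|)^{3/4}. \label{main3b}
\end{eqnarray}
\end{subequations}

To read this, recall that $|I|=E\ell^2$, and suppose that
$\epsilon^2\equiv\ell^2+1/E$ is small. Taking $f=\chi\,nn$ shows that $M$ is comparable to
$E$. Then $\bar z$ lies within $O(\epsilon)$ of $z$, and the single-pole form holds with the
relative error $O(\epsilon^2)$. The spin per unit energy is $O(\epsilon^{3/2}E^{-1/4})$, which is
at most $O(\epsilon^2)$.

Test fields that vanish on $\bar z$ measure the mass dipole and the orbital angular
momentum. By (\ref{main3a}), these are $O(E\epsilon^2)$. For a general classical body, the
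angular momentum can be as large as $E\ell$ \cite{Moller}. Here it is smaller because
free matter stays in a thin tube only if its internal velocities are small too. Thus,
\emph{the dipole and spin terms of free Dirac matter are at most of the order of its
quadrupole terms, or of the Compton correction}.

\textbf{Wave packet.} It remains to show that the limit (\ref{limit}) can be reached,
and that (\ref{main3b}) is sharp. We do so for any timelike geodesic $z$ in any
background. Use a chart centered at $z(0)$, and let $m\kappa$ be the initial momentum of
a particle of mass $m$ on $z$. Choose a unit spinor $\varrho$ with $\pi_+\varrho=\varrho$ at
this phase space point. By homogeneity, it does not depend on $m$.

Given an integer $N$, we need orthonormal functions $\varphi_j\in C_0^{\infty}(\mathbb R^3)$
with
\begin{equation} \label{profiles}
\sum_{j=1}^N\left(\|X\varphi_j\|^2+\|\del_X\varphi_j\|^2\right)\le CN^{4/3}.
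\end{equation}
Take $N$ disjoint translates of a fixed bump within a ball of radius $CN^{1/3}$, and
shrink all lengths by the factor $N^{-1/6}$. Each term of the sum is then
$O(N^{1/3})$. Define
$$
\psi_j(x)=m^{3/4}\varphi_j(m^{1/2}x)\,e^{im\kappa\cdot x}\varrho\,,
$$
and let $m\to\infty$ at fixed $N$. An operator with the symbol $b$ acts on the profiles
with the symbol $b(m^{-1/2}X,\,m\kappa+m^{1/2}\Xi)$, where $\Xi$ is conjugate to $X$. Its
matrix elements can therefore be found by Taylor expansion at $(0,m\kappa)$.

Applied to $P_+$, this shows that the vectors $P_+\psi_j$ become orthonormal. We fill
their span, so that $Q=Q_+$ is the orthogonal projector onto it. This is a Hadamard
state with $N$ particles. In (\ref{trace}), we may replace $P_+(\Op b_0)P_+$ by
$\Op(b_0\pi_+)$, at the cost of a bounded operator.

For the energy, the leading Taylor term shows that $E/Nm$ tends to a positive
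constant. For $I$, the symbol $\omega G_I\pi_+$ vanishes to second order at $(0,m\kappa)$.
After rescaling, it tends to a quadratic form in $(X,\Xi)$ that does not depend on $N$.
By (\ref{profiles}), $|I|\le CN^{4/3}$ for large $m$. Thus, $E\to\infty$ and $\ell\to0$, and
every timelike geodesic occurs in (\ref{main2}).

To compute the spin, let $S(t,x)$ be the matrix defined by
$\sqrt{-g}\,v_{\mu}s^{\mu}=\psi^{\dagger}S\psi$ for a smooth field $v_{\mu}$. The axial current of
a massive plane wave is nonzero, so we can arrange that $\varrho^{\dagger}S\varrho=1$ at the
initial point. The total expectation value of $S$ at $t=0$ then tends to $N$. Since
$\pi_+[\hat H,S]\pi_+=0$, the operator $P_+(t)(\cD S)P_+(t)$ has order zero, and this
expectation value changes at a rate of at most $CN$. Let $\chi_1(t)\ge0$ have unit
integral and support close enough to $t=0$, independently of $N$ and $m$. For large
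$m$, we obtain
\begin{equation} \label{sharp}
s(\chi_1v)\ge N/2\,,\qquad |I|\le CN^{4/3}.
\end{equation}
As $N$ is arbitrary, \emph{the exponent $3/4$ in (\ref{main3b}) cannot be lowered, in
any background}.

In summary, the single-pole equations of Ref.~\cite{VV1} allow a spin vector that
couples to torsion, but the quantized field realizes only their spinless solutions
in the limit (\ref{limit}). This holds however strong the fixed background is, and
however many particles the state contains. The proof used nothing about $V$ beyond
its smoothness, its independence of $m$, and the self-adjointness of $H$. Fixed
external gauge potentials and nonminimal algebraic couplings to torsion are therefore
covered as well.

There is no conflict with the spin forces found by the WKB method
\cite{Audretsch, Oancea}. For one particle, they are of relative order $1/E$, and lie
within the error of (\ref{main3a}). Our estimates bound such forces in all states, and
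do not assert that they vanish at finite size.

We end with the limits of the argument. It concerns expectation values of a free test
field, and $E$ and $I$ count all the matter on the closed section $\Sigma$. Self-gravity
and interacting bound states are not treated. For those, binding stresses can hold
rapidly moving matter in a thin tube, and we do not expect the second-order accuracy
of (\ref{main3a}) to persist. The bound (\ref{pauli}) relies on Fermi statistics, so the
suggestion of Ref.~\cite{VV1} that all massive point particles are spinless is not
decided here for bosons.

\end{document}
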